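\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}

\newcommand{\bG}{\mathbf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the constant case of the Grothendieck--Serre conjecture over a DVR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Grothendieck--Serre conjecture for geometrically regular local algebras over a DVR and reductive group schemes defined over that DVR. The bundle is moved to a projective space parametrizing systems of equations. There an explicit rational curve joins it to the trivial bundle. No fibration into curves is constructed, and finite residue fields need no separate treatment.
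\end{abstract}

\section{Main Theorem and bundles on projective spaces}

This note gives a short proof of the following result of Guo--Liu \cite{GL} and Panin--Stavrova \cite{PS1}.

\begin{thm}\label{Main}
Suppose that $D$ is a DVR or a field, $\bG$ is a reductive group scheme over $D$, and $R$ is a geometrically regular local $D$-algebra. If a principal $\bG$-bundle $E$ over $R$ becomes trivial over the fraction field of $R$, then $E$ is trivial.
\end{thm}

Here \emph{geometrically regular} means Noetherian and $D$-flat with geometrically regular fibres. Taking $D$ of mixed characteristic gives \cite[Theorem 1.1]{PS1}.

Besides standard scheme theory we use four known results. Each of them is also used, without proof, in \cite{PS1}. In (B), (C) and (D), a bundle is a principal bundle under a reductive group scheme over the ring in question.
\begin{itemize}
\item[(A)] A geometrically regular $D$-algebra is a filtered colimit of smooth $D$-algebras (Popescu \cite{Po}; see \cite[Tag 07GC]{St}).
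\item[(B)] A generically trivial bundle over a DVR is trivial (Nisnevich \cite{Ni}, Guo \cite{Gu}).
\item[(C)] A bundle over the punctured spectrum of a two-dimensional regular local ring extends to the whole spectrum (Colliot-Th\'el\`ene and Sansuc \cite[Th\'eor\`eme 6.13]{CTS}).
\item[(D)] For a Noetherian local ring $R$, the restrictions of a bundle over $\Pro^1_R$ to the sections $0$ and $\infty$ are isomorphic (\cite[Corollary 1.3]{PS2}; see also \cite[Theorem 3.5]{CF}).
\end{itemize}

\begin{rem}[Earlier proofs]
We keep the plan of \cite{GL} and \cite{PS1}: move the bundle to an open subset of a projective space, extend it by (C), and reduce to a line. The first of these steps goes back to \cite{Li} and \cite{CTO}.

The simplification is in the geometry. Both papers prove a presentation lemma of Lindel's type over a DVR. After that, \cite{GL} needs the presentation lemma of \cite{Ce} and excision on relative curves, while \cite{PS1} needs a second presentation theorem for finite residue fields and the main theorem of \cite{FP} for the generic fibre. Liu's recent theorem \cite{Liu} covers non-constant groups as well. Its proof starts from a family of bundles built in \cite{CF} by presentation and re-embedding lemmas, and continues on a relative surface.

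For Theorem \ref{Main} we replace all this geometry by an incidence scheme (Theorem \ref{incidence}) and by formula \eqref{gamma} below. We do not reprove the more general statements of \cite{GL} and \cite{Liu}.
\end{rem}

\begin{notation}\label{notation}
Put $V=\Spec D$, with closed point $v$ and generic point $\eta$. Let $\pi$ generate the maximal ideal of $D$. If $D$ is a field, then $\pi=0$ and $v=\eta$.

In Sections 1, 3 and 4 the letter $R$ will from now on denote any Noetherian local $D$-algebra whose maximal ideal contains $\pi$. Its residue field is $k$. A subscript $k$ denotes base change to $k$, both for schemes and for $R$-points. Since $R$ is local, an $R$-point $a$ lies in an open subscheme as soon as $a_k$ does. The empty set has dimension $-\infty$.
\end{notation}

\begin{thm}\label{two_points}
Let $F$ be a generically trivial $\bG$-bundle over an open subscheme $W\subset\Pro^m_V$. If $a,b\in W(R)$ and $a_k\ne b_k$, then $a^*F\cong b^*F$.
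\end{thm}

We derive this from two lemmas. The first is the extension step of \cite[\S 2]{GL} and \cite[Theorem 1.6]{PS1}, and we include its proof.

\begin{lem}\label{extension}
A generically trivial $\bG$-bundle over a non-empty open $W\subset\Pro^m_V$ extends to an open subscheme whose complement has dimension at most $m-2$.
\end{lem}

\begin{proof}
Since $\Pro^m_V$ is Noetherian, there is a maximal open $U\supset W$ to which the bundle extends. Fix an extension $F$. Let $\xi$ be a generic point of $\Pro^m_V-U$ and let $\cO_\xi$ be the local ring of $\Pro^m_V$ at $\xi$. The preimage of $U$ in $\Spec\cO_\xi$ is the punctured spectrum.

Suppose $\dim\cO_\xi\le2$. Then $F$ extends from the punctured spectrum to $\Spec\cO_\xi$, by generic triviality in dimension one and by (C) in dimension two. This extension spreads out to a bundle over a neighbourhood $U'$ of $\xi$. After shrinking $U'$, the isomorphism with $F$ spreads out to $U\cap U'$. Gluing gives a bundle over $U\cup U'$, against the maximality of $U$.

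So $\Pro^m_V-U$ has codimension at least $3$ in $\Pro^m_V$, and $\dim\Pro^m_V\le m+1$.
\end{proof}

\begin{lem}\label{curve}
Let $M\subset\Pro^m_R$ be closed with $\dim M_k\le m-2$. Let $a,b$ be $R$-points of $\Pro^m_R-M$ with $a_k\ne b_k$. Then there is an $R$-morphism $\gamma:\Pro^1_R\to\Pro^m_R-M$ with $\gamma(0)=a$ and $\gamma(\infty)=b$.
\end{lem}

\begin{proof}
Vectors representing $a$ and $b$ are part of a basis of $R^{m+1}$. So we can choose coordinates $T_0,\dots,T_m$ with $a=[1:0:\dots:0]$ and $b=[0:\dots:0:1]$. The projection of $M_k$ from the point $a_k$ is not dense in $\Pro^{m-1}_k$. Hence a non-zero form $\Phi\in k[T_1,\dots,T_m]$ of some degree $d\ge1$ vanishes on $M_k$.

Put $e=d+1$. Kronecker's substitution $T_i=t^{e^{i-1}}$ takes distinct monomials of $\Phi$ to distinct powers of $t$, so the polynomial $\Phi(t,t^e,\dots,t^{e^{m-1}})$ is not zero. Rescale $\Phi$ to make this polynomial monic, and lift the polynomial to a monic $g\in R[t]$. Set
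\begin{equation}\label{gamma}
\gamma(t)=\bigl[\,1:g(t)\,t:g(t)\,t^e:\dots:g(t)\,t^{e^{m-1}}\,\bigr].
\end{equation}
The last coordinate is monic and has larger degree than all the others. Thus \eqref{gamma} defines a morphism $\Pro^1_R\to\Pro^m_R$ with $\gamma(0)=a$ and $\gamma(\infty)=b$.

Let $c$ be an element of an algebraic closure of $k$. If $g(c)=0$, then $\gamma(c)=a_k$. If $g(c)\ne0$, then the value of $\Phi$ on the coordinates of $\gamma(c)$ is $g(c)^{d+1}\ne0$. In both cases $\gamma(c)$ is outside $M_k$, and so is $b_k$. Thus the closed subset $\gamma^{-1}(M)$ of $\Pro^1_R$ misses the closed fibre. It is therefore empty, because $\Pro^1_R$ is proper over the local ring $R$.
\end{proof}

The curve \eqref{gamma} returns to $a$ whenever its direction may point at $M$. A similar device appears in \cite[\S 3]{Liu}, where a graph is made to pass through the zero section over a bad locus.

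\begin{proof}[Proof of Theorem \ref{two_points}]
By Lemma \ref{extension} we can assume that $M=\Pro^m_V-W$ has dimension at most $m-2$. Then $\dim M_k=\dim M_v\le m-2$. Lemma \ref{curve} gives a $V$-morphism $\gamma:\Pro^1_R\to W$ with $\gamma(0)=a$ and $\gamma(\infty)=b$. Apply (D) to $\gamma^*F$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

We use here the purely geometric Theorem \ref{incidence}. Its proof in Section 4 does not depend on the present section.

\begin{proof}[Proof of Theorem \ref{Main}]
If $\pi$ is a unit in $R$, replace $D$ by its fraction field. After this, $R$ is as in Notation \ref{notation}. The rings $R$ and $R/\pi R$ are regular local, hence domains. So $\pi R$ is a prime ideal, and $R_{\pi R}$ is either a DVR or the fraction field of $R$. By (B) the bundle $E$ is trivial over $R_{\pi R}$, hence over $R[1/f]$ for some $f\notin\pi R$. If $f$ is a unit we are done, so let $f$ lie in the maximal ideal.

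By (A) and a limit argument, there are a smooth affine $V$-scheme $X=\Spec A$, a point $x\in X(R)$, an element $f_0\in A$ mapping to $f$, and a $\bG$-bundle $\cE$ over $X$ such that $x^*\cE\cong E$ and $\cE$ is trivial outside $Z=\Spec A/f_0A$. Note that $x_k\in Z(k)$.

Both $X$ and $X_v$ are regular, so we can shrink $X$ around the image of $x_k$ to make both integral. Then $\pi A$ is a prime ideal of the domain $A$, and it does not contain $f_0$. If $\pi\neq0$, it follows that $A/f_0A$ has no $\pi$-torsion. So in all cases $Z$ is $V$-flat. Also $\dim Z_\eta<\dim X_\eta$, since $f_0\ne0$. Thus we are in Setup \ref{setup}. Take
\[
C\subset W\xleftarrow{\ \tau\ }Y\xrightarrow{\ p\ }X,\qquad y\in Y(R),\qquad b\in(W-C)(R)
\]
as in Theorem \ref{incidence}, with $W$ open in $\Pro^m_V$.

The bundle $p^*\cE$ is trivial over $Y-\tau^{-1}(C)$. Patching it with the trivial bundle over $W-C$ gives a $\bG$-bundle $F$ over $W$ such that $\tau^*F\cong p^*\cE$ and $F|_{W-C}$ is trivial. Indeed, $Y\times_WY$ is the union of two open subschemes, the diagonal and the preimage of $W-C$. Hence a trivialization over $Y-\tau^{-1}(C)$ defines a descent datum for the \'etale covering $\{Y,\,W-C\}$ of $W$; compare \cite[Proposition 2.6]{CTO}.

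Since $W-C$ is non-empty, $F$ is generically trivial. Put $a=\tau(y)$. The point $y_k$ lies in $p^{-1}(Z)=\tau^{-1}(C)$, so $a_k\in C(k)$ and $a_k\ne b_k$. By Theorem \ref{two_points},
\[
E\cong y^*p^*\cE\cong a^*F\cong b^*F .
\]
The last bundle is trivial, because $b$ lies in $W-C$.
\end{proof}

\section{A substitute for Lindel's lemma}

\begin{setup}\label{setup}
Let $V$, $R$ and $k$ be as in Notation \ref{notation}. We are given a smooth affine $V$-scheme $X$ of pure relative dimension $n$, a $V$-flat closed subscheme $Z\subset X$ with $\dim Z_\eta<n$, and a point $x\in X(R)$ with $x_k\in Z(k)$.
\end{setup}

\begin{thm}\label{incidence}
In Setup \ref{setup} there are an integer $m$, an open subscheme $W\subset\Pro^m_V$, a closed subscheme $C\subset W$ and $V$-morphisms
\[
W\xleftarrow{\ \tau\ }Y\xrightarrow{\ p\ }X
\]
such that
\begin{itemize}
\item[(i)] $\tau$ is \'etale, $\tau^{-1}(C)=p^{-1}(Z)$, and $\tau^{-1}(C)\to C$ is an isomorphism;
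\item[(ii)] $x=p(y)$ for some $y\in Y(R)$;
\item[(iii)] $W-C$ has an $R$-point $b$.
\end{itemize}
\end{thm}

\begin{rem}
Lemmas of Lindel's type, such as \cite[Theorem 3.5]{PS1}, ask that $Y$ be a localization of $X$. They must produce one good map to $\Aff^n_V$, defined over $D$. We let the dimension grow and use all systems of $n$ equations of given degrees at once. This family is defined over $D$, while its good member only has to be defined over $R$. So the only conditions to meet are over $k$, where $x_k$ is a rational point.

The construction is the classical one behind the Chow form \cite[Chapter 3]{GKZ}: the scheme $C$ is an open part of the locus of systems having a solution on the projective closure of $Z$.
\end{rem}

\section{Proof of Theorem \ref{incidence}}

\begin{proof}[Proof of Theorem \ref{incidence}]
Embed $X$ as a closed subscheme in $\Aff^N_V=\{T_0\ne0\}\subset\Pro^N_V$. Let $\bar Z$ be the schematic closure of $Z$ in $\Pro^N_V$, so that $\bar Z\cap\Aff^N_V=Z$. The scheme $\bar Z$ is flat and projective over $V$, so its fibres have the same dimension. Hence $S_0:=\bar Z_k$ has dimension at most $n-1$. It contains $x_k$, so $n\geq1$. We proceed in four steps.

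\medskip
\emph{Step 1. Two systems of equations.}
We cut $S_0$ by hypersurfaces one at a time, as is usual in presentation lemmas. By Serre's vanishing theorem, forms of large degree take arbitrary prescribed values on a given finite subscheme of $\Pro^N_k$. We apply this to the first infinitesimal neighbourhood of $x_k$ together with finitely many other closed points.

Fix a basis $\omega_1,\dots,\omega_n$ of the cotangent space of $X_k$ at $x_k$. For $i=1,\dots,n$ do the following. On each irreducible component of $S_{i-1}$ other than $\{x_k\}$ pick a closed point different from $x_k$. Choose a form $h_i$ over $k$, of large degree $d_i$, which is non-zero at these points and such that $h_i/T_0^{d_i}$ vanishes at $x_k$ with differential $\omega_i$ on $X_k$. Put $S_i=S_{i-1}\cap\{h_i=0\}$.

By induction $\dim S_i\le n-1-i$ for $i\le n-1$. So $S_{n-1}$ is finite, and $S_n=\{x_k\}$ as a set. Since $d_n$ is large, there is also a form $h_n'$ of degree $d_n$ without zeros on $S_{n-1}$.

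Lift $h_1,\dots,h_n,h_n'$ to forms over $R$, keeping their names. Replacing $h_i$ by $h_i-h_i(1,x)T_0^{d_i}$, which has the same reduction, we arrange that $h_1,\dots,h_n$ vanish at $x$.

\medskip
\emph{Step 2. The incidence schemes.}
Let $P=\Pro^m_V$ be the projective space whose homogeneous coordinates are all the coefficients of an $n$-tuple $(H_1,\dots,H_n)$ of forms in $T_0,\dots,T_N$ of degrees $d_1,\dots,d_n$. The equations $H_1=\dots=H_n=0$ define closed subschemes
\[
I\subset X\times_VP,\qquad J\subset\bar Z\times_VP .
\]
Let $p:I\to X$, $\tau:I\to P$ and $\rho:J\to P$ be the projections. The morphism $\rho$ is proper. Step 1 provides the points
\[
a=[h_1,\dots,h_{n-1},h_n],\qquad b=[h_1,\dots,h_{n-1},h_n']
\]
of $P(R)$ and the point $y=(x,a)\in I(R)$.

Let $I^\circ\subset I$ be the open subscheme where $\tau$ is \'etale. The scheme $X\times_VP$ is smooth over $P$ of relative dimension $n$, and $I$ is cut out in it by $n$ equations. Their relative differentials at $y_k$ are $\omega_1,\dots,\omega_n$, up to a non-zero scalar. By the Jacobian criterion, $y_k\in I^\circ(k)$.

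Put $J^\circ=I^\circ\cap p^{-1}(Z)$. This is a closed subscheme of $I^\circ$. It is also an open subscheme of $J$, because $Z$ is open in $\bar Z$. By Step 1, the fibre of $\rho$ over $b_k$ is empty, and its fibre over $a_k$ is supported at the rational point $y_k$ of $J^\circ$. The latter fibre is thus a closed subscheme of an \'etale $k$-scheme, so it is $\Spec k$.

\medskip
\emph{Step 3. The open set $W$.}
Let $W$ be the union of all open $U\subset P$ such that
\begin{equation}\label{good}
\rho^{-1}(U)\subset J^\circ\quad\text{and}\quad\rho^{-1}(U)\to U\ \text{ is a closed immersion.}
\end{equation}
Both conditions are local on $U$, so $W$ satisfies them. Put $J_W=\rho^{-1}(W)$, and let $C\subset W$ be the closed subscheme onto which $\rho$ maps $J_W$ isomorphically. The open set $P-\rho(J)$ satisfies \eqref{good} and contains $b_k$. This proves (iii).

We claim that $W$ contains the point $w\in P$ underlying $a_k$. By Step 2, the fibre $\rho^{-1}(w)$ lies in $J^\circ$ and is $\Spec k(w)$, since both facts can be checked after extending scalars to $k$. So $P-\rho(J-J^\circ)$ is an open neighbourhood of $w$. Over it $\rho$ is proper and unramified, hence finite. By Nakayama's lemma $\cO_P\to\rho_*\cO_J$ is surjective near $w$. Thus some neighbourhood of $w$ satisfies \eqref{good}, as claimed. In particular $y_k\in J_W(k)$.

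\medskip
\emph{Step 4. The scheme $Y$.}
Let $I^\circ_W$ and $I^\circ_C$ be the preimages of $W$ and $C$ in $I^\circ$. The isomorphism $C\cong J_W$ is a section of the \'etale morphism $I^\circ_C\to C$. Hence $J_W$ is an open subscheme of $I^\circ_C$, and the set $I^\circ_C-J_W$ is closed in $I^\circ_W$. Let $Y\subset I^\circ_W$ be the complement of this set, and restrict $\tau$ and $p$ to $Y$.

Then $\tau:Y\to W$ is \'etale, and inside $Y$ we have $\tau^{-1}(C)=J_W=p^{-1}(Z)$. This proves (i). Finally $y_k$ lies in $J_W\subset Y$, so $y\in Y(R)$. This proves (ii).
\end{proof}

\end{document}
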